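\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\W}{\wedge}
\renewcommand{\gg}{\mathfrak g}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\title[Optimal bounds for automorphisms of closed G$_2$-structures]{Optimal bounds for the automorphism group of a closed G$_{\mathbf2}$-structure}
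\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the compact 7-manifolds with a closed non-parallel $\G_2$-structure whose automorphism group has dimension $k=1,\ldots,6$. We prove that the least value of $b_2$ among them is $1,2,7,11,21,21$, respectively, and that the least value of $b_1$ is $0,1,3,4,7,7$. For $k\geq3$ we show that all isotropy groups are finite, and for $k\geq4$ we determine the manifolds. We also construct a simply connected example with a circle symmetry, and an example on which a two-torus acts with a fixed point.
\end{abstract}
\maketitle

\section{Introduction}
A $\G_2$-structure on a 7-manifold $M$ is a 3-form $\f$ whose stabilizer at each point is the compact group $\G_2$. It determines a metric $g_\f$, a volume form $dV_\f$ and a cross product by
\begin{equation}\label{metric}
6\,g_\f(X,X)\,dV_\f=(\iota_X\f)^2\W\f,\qquad g_\f(X\times Y,\cdot)=\f(X,Y,\cdot),
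\end{equation}
see \cite{Bry}. The structure is {\em closed} if $d\f=0$, and {\em parallel} if $\nabla^{g_\f}\f=0$. In the parallel case the metric is Ricci-flat, so on a compact manifold every Killing field is parallel by Bochner's theorem. Infinitesimal automorphisms then have constant length, and there are at most $b_1(M)$ independent ones.

For a closed non-parallel $\G_2$-structure on a compact manifold, Podest\`a and Raffero \cite[Thm.~2.1]{PoRa} proved that the identity component of $\Aut(M,\f)$ is a torus of dimension $k\leq\min\{6,b_2(M)\}$. Their theorem also says that the isotropy groups have dimension at most two, with equality only if $k=2$ or $3$, and that the action is free if $k\geq5$. When $k=6$, the manifold is a torus \cite[\S4.1]{FiRa}.

Torus actions on $\G_2$-manifolds were studied through multi-moment maps by Madsen and Swann \cite{MaSw1,MaSw2}. Recently, Yao and Zhou \cite{YaZh} divided the closed $\G_2$-structures with $\T^3$-symmetry, on possibly non-compact manifolds, into two types. If $\f$ does not vanish on the orbits, they show that the action is almost free and that $M$ is covered by the product of $\T^3$ and a hypersymplectic 4-manifold. If $\f$ vanishes on the orbits, singular orbits may occur. Fine, He and Yao \cite{FHY} showed that a circle acting effectively on a compact hypersymplectic 4-manifold acts freely, and that the manifold is $\T^4$.

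In this paper, we find the optimal form of each estimate in \cite[Thm.~2.1]{PoRa}. Theorem \ref{MainThm} bounds $b_1(M)$ and $b_2(M)$ from below for every $k$, excludes singular orbits for $k\geq3$, gives freeness for $k\geq4$, and identifies the manifolds with $k\geq4$. Theorem \ref{SharpThm} shows that none of these bounds can be improved. Its proof requires new examples with $k\leq2$, which we obtain from a construction described in Section \ref{SecCon}. One of them is simply connected. To our knowledge, it is the first closed $\G_2$-structure with infinite automorphism group on a compact simply connected manifold.

The construction builds $M$ from a path of four-dimensional reduced spaces. This idea comes from the non-Hamiltonian symplectic circle actions of McDuff \cite{McD}, Kotschick \cite{Kot} and Tolman \cite{Tol}. We combine it with the reduction of \cite{MaSw1} and with the description of closed $\G_2$-structures along hypersurfaces used by Donaldson \cite{Don}.

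\section{The automorphism group}
Throughout, $M$ is connected, $\G\coloneqq\Aut(M,\f)^0$, $\gg$ is its Lie algebra, and $k\coloneqq\dim\gg$. Cohomology has real coefficients unless otherwise stated. A pair or triple of 2-forms in dimension four is {\em definite} if all its non-trivial linear combinations are non-degenerate. A definite triple of closed forms is a {\em hypersymplectic structure}.

\begin{theorem}\label{MainThm}
Let $\f$ be a closed non-parallel $\G_2$-structure on a compact 7-manifold $M$. Then:
\begin{enumerate}[1)]
\item\label{t1} all isotropy groups are finite if $k\geq3$, and $\G$ acts freely if $k\geq4$;
\item\label{t2} if $k\geq3$, then either $M$ is a principal $\T^4$-bundle over $\T^3$ with $b_1(M)\in\{4,5,7\}$, or $k=3$ and $M=\T^3\times_\Gamma B$, where $B$ is a compact hypersymplectic 4-manifold and $\Gamma\subset\T^3$ is a finite group of automorphisms of $B$;
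\item\label{t3} if $k\geq5$, then $M$ is diffeomorphic to $\T^7$;
\item\label{t4} the Betti numbers of $M$ satisfy the bounds in Table \ref{tab}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$k$ & 1&2&3&4&5&6\\ \hline\hline
$b_1(M)\geq$ &0&1&3&4&7&7\\ \hline
$b_2(M)\geq$ &1&2&7&11&21&21\\ \hline
\end{tabular}
\vspace{0.1cm}
\caption{}\label{tab}
\end{table}

\begin{theorem}\label{SharpThm}
Each entry of Table \ref{tab} is attained by a closed non-parallel $\G_2$-structure with the corresponding value of $k$. Moreover, $\G$ can have a fixed point when $k=1$ and when $k=2$, and its action need not be free when $k=3$.
\end{theorem}

Theorem \ref{SharpThm} is proved in Section \ref{SecEx}. For Theorem \ref{MainThm} we need a lemma, whose proof adapts the fixed point counts of Nikulin \cite{Nik} and Mukai \cite{Muk} on K3 surfaces.

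\begin{lemma}\label{LemHS}
Let $\Gamma\subset\T^3$ be a finite group acting effectively on a compact connected hypersymplectic 4-manifold $B$ and preserving each of the three forms. Then $\dim H^2(B)^\Gamma\geq4$.
\end{lemma}
\begin{proof}
The three forms trivialize $\Lambda^+$ for a suitable invariant metric. So $B$ has an invariant $\SU(2)$-structure, and it is spin and symplectic with $c_1=0$. A compact symplectic 4-manifold with $c_1=0$ has $b^+\leq3$ \cite{Bau,Li}. Thus $b^+=3$ and $\Gamma$ acts trivially on $H^+$. The identity $2\chi+3\,\mathrm{sign}=0$ gives $b^-=19-4b_1$, and Rokhlin's theorem gives $b_1\in\{0,4\}$. We must find a non-zero invariant class in $H^-$. A real representation of odd dimension of a group of odd order has a non-zero fixed vector, so we may assume that $|\Gamma|$ is even.

An element $\gamma$ of order $n>1$ has a finite number $N$ of fixed points. At each of them its eigenvalues $e^{\pm i\vartheta_p}$ are primitive $n$-th roots of unity. Let $\tau_1,\tau_-$ be its traces on $H^1,H^-$. The Lefschetz and $G$-signature theorems give
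\[
N=5-2\tau_1+\tau_-,\qquad 3-\tau_-=\sum_p\cot^2(\vartheta_p/2).
\]
Put $\psi(n)=n\prod_{q|n}(1+1/q)$, where $q$ runs over primes. M\"obius inversion of $\sum_{j=1}^{n-1}\csc^2(\pi j/n)=(n^2-1)/3$ shows that the mean of the Galois conjugates of $\csc^2(\vartheta_p/2)$ is $\psi(n)/3$. Therefore
\begin{equation}\label{fix}
\sum_p\csc^2(\vartheta_p/2)=8-2\tau_1,\qquad N\psi(n)=24-6\tau_1.
\end{equation}

Suppose that $b_1=0$. Then $2+\dim H^2(B)^\Gamma$ is the mean $\mu$ of $24/\psi(\mathrm{ord}\,\gamma)$ over $\Gamma$, and we must exclude $\mu=5$. If $N=1$, then \eqref{fix} gives $2\cos\vartheta_p=3/2$, which is not an algebraic integer. So $\psi(n)\leq12$. As $\Gamma$ is abelian of even order, this leaves $n=2,3,4,6,8$, with $N=8,6,4,2,2$. Note also that the stabilizers of points are cyclic, being finite abelian subgroups of $\SU(2)$.

If $3$ divides $|\Gamma|$, then $\Gamma=\Z_2^a\times\Z_3^b$. Letting each factor act on the fixed set of a non-trivial element of the other, we get $2^{a-1}\mid6$ and $3^{b-1}\mid8$. So $\Gamma$ is $\Z_6$ or $\Z_2\times\Z_6$, and $\mu$ is $8$ or $6$. If $\Gamma$ is a 2-group, let $a_j$ be the number of elements of order dividing $2^j$. Then $a_1\in\{2,4,8\}$, $a_2\leq a_1^2$, and $\mu=5$ reads $16+4a_1+2a_2=3a_3$. The only solution is $(4,8,16)$, that is, $\Gamma=\Z_2\times\Z_8$. This group is not cyclic, so it exchanges the two fixed points of an element of order eight. Now \eqref{fix} gives $\vartheta_p=\pm\pi/3$, a contradiction.

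Suppose that $b_1=4$, so that $b^-=3$. An element with $\tau_1=4$ has $N=0$ and $\tau_-=3$. Hence the kernel of the action on $H^1$ acts freely on $B$ and trivially on its cohomology. Dividing by it, we may assume that $\Gamma$ acts faithfully on $H^1$. An involution $\gamma$ has $\tau_-=3$ and $0<N=8-2\tau_1\leq16$. Resolving the $N$ double points of $B/\gamma$ gives a spin manifold of signature $-N$. So $N=16$, and $\gamma=-1$ on $H^1$. The Sylow 2-subgroup $\Gamma_2$ thus has at most one involution. It is cyclic, and of order at most eight because it embeds in $\mathrm{GL}(4,\Z)$.

Elements of order four and eight have $\tau_1=0$, whence $\tau_-=-1$ and $\tau_-=-3$, respectively. The latter is impossible, as the square of such an element would have $\tau_-=3$. An element of order four acts on $H^-$ as an involution of trace $-1$. So $(H^-)^{\Gamma_2}$ has dimension one or three, and the group $\Gamma/\Gamma_2$ of odd order fixes a non-zero vector in it.
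\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By \cite{PoRa}, $\G$ is a torus and $k\leq b_2(M)$. From now on we only use that a torus $\G$ acts effectively and preserves a closed $\G_2$-structure. Adding a small invariant closed form, we may then assume that $[\f]$ is rational. By Cartan's formula, for $X,Y,Z\in\gg$ the forms $\iota_X\f$ and $\f(X,Y,\cdot)$ are closed, and $c(X,Y,Z)\coloneqq\f(X,Y,Z)$ is constant. If $X,Y,Z$ lie in the integer lattice of $\G$, this constant and the periods of $\f(X,Y,\cdot)$ are periods of $\f$, hence rational. We first study a three-dimensional subtorus $T\subset\G$, with lattice basis $X_1,X_2,X_3$. We put $\alpha_i=\f(X_j,X_l,\cdot)$, where $(i,j,l)$ is a cyclic permutation of $(1,2,3)$.

\smallskip\noindent{\em Step 1: the case $c|_T\neq0$} (cf.~\cite{YaZh}).
Let $c_0=c(X_1,X_2,X_3)$. The $X_i$ are everywhere independent, and the closed forms $\theta^i=\alpha_i/c_0$ are dual to them. The periods of $(\theta^1,\theta^2,\theta^3)$ form a lattice containing $\Z^3$. Integration gives an equivariant map $M\to T/\Gamma$ with $\Gamma$ finite and with connected fibre $B$. So $M=T\times_\Gamma B$, and $\Gamma$ acts effectively on $B$. Write $\f=c_0\theta^{123}+\sum\theta^i\W\omega_i+\beta$ with $\omega_i$ and $\beta$ basic. The $\omega_i$ are closed, and for $X=\sum a_iX_i$ we have
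\[
(\iota_X\f)^2\W\f=3c_0\,\theta^{123}\W\big(\textstyle\sum a_i\omega_i\big)^2.
\]
Hence they restrict to a $\Gamma$-invariant hypersymplectic structure on $B$. Since $H^*(M)=H^*(T)\otimes H^*(B)^\Gamma$, Lemma \ref{LemHS} gives $b_1(M)\geq3$ and $b_2(M)\geq7$.

\smallskip\noindent{\em Step 2: if $c|_T=0$, then $T$ acts freely.}
Suppose that some isotropy algebra is non-zero. If it has dimension two, it acts on the tangent space $\R\oplus\C^3$ as a Cartan subalgebra of $\mathfrak{su}(3)$, and nearby points on the coordinate axes of $\C^3$ have one-dimensional isotropy. So we may choose a point $p$ and the lattice basis in such a way that the isotropy algebra at $p$ is $\R X_3$.

Write $\alpha_3=dt$, where $t$ is a $T$-invariant map to a circle. The non-zero vector $(X_1\times X_2)_p$ is fixed by the isotropy, so it is tangent to the zero set of $X_3$, and $dt$ does not vanish on it. By Sard's theorem, some regular level $P$ of $t$ contains a zero of $X_3$. On $P$ the fields $X_1,X_2$ are independent. The quotient of $P$ by the two-torus they generate is a compact 4-orbifold, and $\iota_{X_1}\f$ descends to a symplectic form on it.

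The field $X_3$ induces a circle action on this orbifold, with at least one fixed point. Over any fixed point, a non-zero Killing field $X_3-aX_1-bX_2$ vanishes. Its linearization is a non-zero element of the stabilizer $\mathfrak{su}(2)\subset\gg_2$ of $X_1$ and $X_2$. So each fixed point $q$ is isolated, with weights $(w_q,-w_q)$. Let $m_q$ be the order of its orbifold group. The localization formula for orbifolds \cite{Mei}, applied to the constant $1$, says that $\sum_q 1/(-m_qw_q^2)=0$. This is absurd.

So the $X_i$ are everywhere independent. As $\f(X_1,X_2,X_3)=0$, they generate each tangent space under the cross product. Therefore an element of $\G$ fixing a point acts trivially on its tangent space, and is the identity. Thus $T$, and indeed all of $\G$, acts freely.

\smallskip\noindent{\em Step 3: if $c|_T=0$, then $M$ is a principal $\T^4$-bundle over $\T^3$.}
The $\alpha_i$ are now basic and pointwise independent. They integrate to a submersion $Q\coloneqq M/T\to\T^3$ with connected fibres. This is an orientable circle bundle, hence a principal one. Let $(\theta^i)$ be a connection on $M\to Q$, with curvature $(F^i)$. The form $\iota_{X_l}\f-\theta^i\W\alpha_j+\theta^j\W\alpha_i$ is basic, so $F^i\W\alpha_j-F^j\W\alpha_i$ is exact on $Q$. The fibre integrals $p^i\in H^1(\T^3)$ of the classes $[F^i]$ thus satisfy $p^i\W\alpha_j=p^j\W\alpha_i$. This forces $p^i=\lambda_i\alpha_i$ with $\lambda_i=-\lambda_j$ for $i\neq j$, so $p^i=0$. By the Gysin sequence, the bundle $M\to Q$ is pulled back from $\T^3$, which proves the claim.

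Let $r$ be the rank of the four Euler classes in $H^2(\T^3)$, so that $b_1(M)=7-r$. We show that $r\neq1$. Take a connection $(\theta^1,\ldots,\theta^4)$ with constant curvature and $\theta^a(X_i)=\delta^a_i$. By Nomizu's theorem \cite{Nom}, $H^*(M)$ is computed by the forms with constant coefficients in the $\alpha_i$ and $\theta^a$. Let $\bar\f$ be such a representative of $[\f]$. The difference $\f-\bar\f$ has a $T$-invariant primitive, so contractions of $\f$ and $\bar\f$ with the $X_i$ are cohomologous. Hence $\bar\f(X_j,X_l,\cdot)=\alpha_i$, and
\[
\bar\f=\sum_i\alpha_i\W\eta_i+(\text{terms at least quadratic in the }\alpha_i),\qquad \eta_i=\theta^{jl}+\theta^4\W\sum_{a=1}^3A_{ia}\theta^a.
\]
Expanding, $(\iota_{X_1}\bar\f)^2\W\bar\f=\pm3\,\alpha_{123}\W\eta_1^2$. Its integral is non-zero by \eqref{metric}, so $\eta_1$ is non-degenerate on $\R^4$. If $r=1$, after a real change of the basis $X_i$ we have $d\theta^a=Y^a\alpha_{23}$ with $Y\neq0$. Then $0=d\bar\f=-\alpha_{123}\W\iota_Y\eta_1$, a contradiction.

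For $r=0,2,3$, the Lie algebra of the nilmanifold $M$ is abelian, $(0,0,0,0,e^{12},e^{13},0)$ or $(0,0,0,e^{12},e^{13},e^{23},0)$. The corresponding values of $(b_1,b_2)$ are $(7,21)$, $(5,13)$ and $(4,11)$.

\smallskip\noindent{\em Step 4: conclusion for $k\geq3$.}
Every circle in $\G$ lies in a three-dimensional subtorus, so Steps 1 and 2 show that the isotropy groups are finite. A rational 3-form on $\R^4$ vanishes on some rational 3-plane. Hence Steps 2 and 3 apply whenever $k\geq4$. This proves \ref{t1}) and \ref{t2}).

Let $k\geq5$, and fix a subtorus $\T^5\subset\G$. For $X\neq0$ in its Lie algebra, $\iota_X\f$ has rank six, so it does not vanish on the five-dimensional orbits. Thus some closed invariant form $\f(Y,Z,\cdot)$ is non-zero on $X$, and $H_1(\T^5)\to H_1(M)$ is injective. So $b_1(M)=5+b_1(\Sigma)$, where $\Sigma=M/\T^5$ is an orientable surface. As $M$ is aspherical and $\pi_1(\T^5)$ injects into $\pi_1(M)$, we have $\pi_2(\Sigma)=0$. Therefore $b_1(M)\geq7$, so $r=0$ and $M=\T^7$. This proves \ref{t3}), and \ref{t4}) for $k\geq3$.

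\smallskip\noindent{\em Step 5: if $k=2$, then $b_1(M)\geq1$.}
Otherwise, for a basis $X,Y$ of $\gg$, we have $X\times Y=\nabla f$ for a function $f$. It is not constant, as the principal orbits are two-dimensional. In an orthonormal frame,
\[
\operatorname{div}(X\times Y)=\sum_a\big[(\nabla_{e_a}\f)(X,Y,e_a)+\f(\nabla_{e_a}X,Y,e_a)+\f(X,\nabla_{e_a}Y,e_a)\big].
\]
The second sum involves only the component of $\nabla X$ in $\gg_2^\perp\subset\mathfrak{so}(7)$. Since $\mathcal L_X\f=0$, this component is a linear function of $\nabla_X\f$. The same holds for $Y$. So the right-hand side is the value on $(X,Y)$ of a smooth 2-form, and $|\Delta f|\leq C|X\W Y|=C|\nabla f|$ for some constant $C$. By Hopf's maximum principle $f$ is constant, a contradiction.
\end{proof}

\begin{remark}
A proof of Donaldson's conjecture on hypersymplectic structures is given in the preprint \cite{OAI}. It implies that the manifold $B$ in \ref{t2}) is $\T^4$ or a K3 surface. We do not use this result.
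\end{remark}

\section{A construction with two-torus symmetry}\label{SecCon}
Let $(\omega_1,\omega_2)$ be a definite pair on a four-dimensional vector space. There is a unique $z\in\C$ with $\Im z<0$ and $(\omega_1+z\omega_2)^2=0$. Let $J$ be the complex structure for which $\omega_1+z\omega_2$ has type $(2,0)$. It is unchanged when $\mathrm{GL}^+(2,\R)$ acts on the pair. We call a triple $(\omega_1,\omega_2,\sigma)$ {\em positive} if $\sigma$ tames $J$, that is, $\sigma(v,Jv)>0$ for $v\neq0$. The triple is definite exactly when $\sigma$ or $-\sigma$ tames $J$.

Let $\f$ be any 3-form on $\R^7$, and let $X_1,X_2$ be vectors with $\alpha\coloneqq\f(X_1,X_2,\cdot)\neq0$. The forms $\iota_{X_i}\f$ induce 2-forms $\omega_i$ on $\ker\alpha/\langle X_1,X_2\rangle$, which we call the {\em reduced forms}.

\begin{lemma}\label{LemLin}
Let $\sigma$ be a 2-form with $\iota_{X_1}\sigma=\iota_{X_2}\sigma=0$ such that $(\omega_1,\omega_2,\sigma)$ is positive. Then $\f+K\alpha\W\sigma$ is a $\G_2$-form for all large $K$, locally uniformly in the data. If $\f$ is a $\G_2$-form, this holds for all $K\geq0$.
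\end{lemma}
\begin{proof}
After an oriented change of the basis $X_1,X_2$, we have $z=-i$. Choose a complement of $\ker\alpha$ and write $\f=\alpha\W\tau+\rho$, where $\tau,\rho$ are forms on $\ker\alpha$. Every 3-form in dimension four is divisible by $\omega_1$, so there are 1-forms $\theta_i$ dual to the $X_i$ with
\[
\rho=\theta_1\W\omega_1+\theta_2\W\omega_2=\Re\big((\theta_1+i\theta_2)\W(\omega_1-i\omega_2)\big).
\]
Thus $\rho$ is the real part of a complex volume form on $\ker\alpha$. In this situation $\f$ is a $\G_2$-form if and only if $\tau^{1,1}$ is definite, because the rest of $\tau$ can be removed by changing the complement (cf.~\cite{Don}). Now $\tau(X_1,X_2)=1$, so $\tau^{1,1}$ is positive on the complex line $\langle X_1,X_2\rangle$. The form $\sigma^{1,1}$ is semi-positive and has this line as its kernel. Both claims follow.
\end{proof}

Let $B$ be a K3 surface or $\T^4$, and put $\Lambda=H^2(B,\Z)$. Consider a continuous path $(h_1(t),h_2(t),h_3(t))$ of positive triples of closed 2-forms on $B$, with $t$ in a compact interval $\mathcal I$. Assume that finitely many interior {\em break points} divide $\mathcal I$ into closed subintervals on which the path is smooth. Put $w_i=[h_i]$. We call the path {\em admissible} if the following conditions hold.
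\begin{enumerate}
\item[(A1)] On each subinterval, $w_1$ and $w_2$ are affine in $t$ with slopes in $\Lambda$, and $w_1\cdot w_2'=w_1'\cdot w_2$.
\item[(A2)] At each break point $t_j$, possibly after applying an element of $\SL(2,\Z)$ to $(h_1,h_2)$, the slope $w_1'$ is continuous, and $B$ has a complex structure tamed by $h_2$, a holomorphic symplectic form $\Omega$ and a smooth complex curve $C_j$ such that
\[
h_1=\Re\Omega,\qquad h_3\in\langle\Re\Omega,\Im\Omega\rangle,\qquad [C_j]=w_2'(t_j^-)-w_2'(t_j^+).
\]
\end{enumerate}
We denote by $X_1,X_2$ the generators of $\T^2=\R^2/\Z^2$. A {\em collar} at an endpoint of $\mathcal I$ is an invariant closed $\G_2$-structure on a principal $\T^2$-bundle over $\mathcal I'\times B$, where $\mathcal I'$ is a neighbourhood of that endpoint, with $\alpha=dt$ and with reduced forms $h_1,h_2$.

\begin{proposition}\label{PropCon}
Given an admissible path, there are a compact 7-manifold with boundary $M$, an effective $\T^2$-action, an invariant map $M\to\mathcal I\times B$ and an invariant closed $\G_2$-structure $\f$ with $\alpha=dt$, such that:
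\begin{enumerate}[1)]
\item off the curves $\{t_j\}\times C_j$, the map is a principal $\T^2$-bundle, and outside small neighbourhoods of the break points the reduced forms are $h_1,h_2$;
\item the preimage $Z_j$ of $\{t_j\}\times C_j$ is a 3-manifold, and in the basis of {\rm(A2)} the first circle fixes $Z_j$ and has weights $(1,-1)$ on its normal bundle.
\end{enumerate}
If $B$ is a K3 surface, $\f$ can be chosen to agree with given collars near both ends. If $B=\T^4$ and the path is constant and translation invariant near one end, then $\f$ can be chosen translation invariant on $\mathcal I'\times\T^6$ near that end, and equal to a given collar near the other.
\end{proposition}
\begin{proof}
{\em Step 1: a model at a break point.}
Let the break point be $t=0$, with curve $C$, and put $\bar h_i=h_i(0)$. Let $s$ be a holomorphic section of $L=\mathcal O(C)$ defining $C$. Give $L$ a Hermitian metric and its Chern connection. Write $L=L_1\otimes L_2$ as smooth Hermitian bundles with connection, where $c_1(L_1)=-w_2'(0^+)$. Then $c_1(L_2)=w_2'(0^-)$. Consider the smooth 6-manifold
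\[
N=\{(p,q)\in L_1\oplus L_2 \mid pq=s\},
\]
on which $X_1$ acts with weights $(1,-1)$ and fixed set $C$. Put
\[
\theta_p=\tfrac1{2\pi}\Im\tfrac{\nabla p}{p},\qquad \theta_q=\tfrac1{2\pi}\Im\tfrac{\nabla q}{q},\qquad \nu=\theta_p+\theta_q=\tfrac1{2\pi}\Im\tfrac{\nabla s}{s}.
\]
The forms $F^+=d\theta_p$ and $F^-=-d\theta_q$ come from $B$ and represent $w_2'(0^\pm)$. For $\e>0$ let
\[
\lambda=\e\,(|p|^2\theta_p+|q|^2\theta_q),\qquad t=\lambda(X_1)=\e\,(|p|^2-|q|^2),\qquad \Psi=\tfrac1{2\pi i}\tfrac{\nabla p}{p}\W\Omega.
\]
The form $\lambda$ is smooth, and $dt\neq0$ off $C$. A local smooth trivialization of $L_1$ identifies $N$ with a complex hypersurface of $\C\oplus L$. On it $\frac1{2\pi i}\frac{dp}p\W\Omega$ extends to a nowhere vanishing holomorphic 3-form $\Omega_N$, the Poincar\'e residue. The difference $\Psi-\Omega_N$ is pulled back from $B$, so $\Psi$ is smooth on $N$. Moreover, $d\Psi=F^+\W\Omega$.

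Take a circle bundle over $B$ with generator $X_2$, connection $\theta_2$ and curvature $F_2=d\theta_2$ in the class $-w_1'$. By (A1) there is a 3-form $\beta$ on $B$ with $d\beta=-F^+\W\bar h_1-F_2\W\bar h_2$. On the pull-back of this bundle to $N$, the invariant form
\[
\f_0=\Re\Psi+\theta_2\W\bar h_2+d(\lambda\W\theta_2)+\beta
\]
is closed and has $\alpha=dt$. Let $Z$ be the zero set of $X_1$. At its points $TN=TC\oplus L_1\oplus L_2$, and 3-forms pulled back from $B$ vanish. So there $\f_0=\Re\Omega_N+\theta_2\W(\bar h_2+d\lambda)$, where $\bar h_2+d\lambda$ is a positive $(1,1)$-form. Hence $\f_0$ is a $\G_2$-form near $Z$, for any choice of $\beta$.

\smallskip\noindent{\em Step 2: the reduced forms of the model.}
On a level with $\pm t\geq0$ and away from $Z$, they are
\[
\omega_1=\bar h_1-tF_2,\qquad \omega_2=\bar h_2+d\lambda=\bar h_2+tF^\pm+\e\,d(\mu\nu),
\]
where
\[
\mu=\min\{|p|^2,|q|^2\}=\tfrac12\Big(\sqrt{t^2/\e^2+4|s|^2}-|t|/\e\Big)\leq|s|.
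\]
For $t\neq0$ the form $\mu\nu$ is smooth on $B$, so $[\omega_i]=w_i(t)$. Let $\kappa=d|s|^2\W\nu=\frac{i}{2\pi}\nabla s\W\overline{\nabla s}$. This is a smooth semi-positive $(1,1)$-form on $B$ with $\kappa^2=0$, and
\[
\e\,d(\mu\nu)=V\kappa+\e\mu\,d\nu,\qquad V=\e\big(t^2/\e^2+4|s|^2\big)^{-1/2},\qquad |t|V\leq\e^2.
\]
Using a cut-off function $\chi(t)$ with small support and equal to one near $0$, replace the path by $(1-\chi)(h_1,h_2,h_3)+\chi(\omega_1,\omega_2,\bar h_3)$. The new triple has the form
\[
\big(\bar h_1+O(|t|),\ \ \bar h_2+O(|t|+\e)+\chi V\kappa,\ \ \bar h_3+O(|t|)\big),
\]
with constants independent of $\e$ and $\chi$. Consider its matrix of wedge products. As $\kappa\W\bar h_1=\kappa\W\bar h_3=0$, the term $\chi V\kappa$ changes the off-diagonal entries by $O(|t|V)=O(\e^2)$. It adds a non-negative amount to the second diagonal entry, since $\bar h_2+O(|t|+\e)$ is a taming form. So the matrix is positive definite if $\e$ and the support of $\chi$ are small. This remains true while all the added terms are scaled to zero, so the new triple is positive at every point off $Z$. We make this change at each break point and call the result $(\omega_1,\omega_2,\sigma)$. Note that $\sigma$ is smooth on $\mathcal I\times B$.

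\smallskip\noindent{\em Step 3: joining the models.}
Over an open subinterval, take the pull-back of a principal $\T^2$-bundle over $B$ with connection $(\theta_1,\theta_2)$ and curvature $(F_1,F_2)$ in the classes $(w_2',-w_1')$. An invariant 3-form with $\alpha=dt$ and reduced forms $\omega_i$ is written
\[
dt\W\Big(\theta_1\W\theta_2+\sum\theta_i\W a_i+b\Big)+\sum\theta_i\W\omega_i+\beta,
\]
where $a_i,b,\beta$ are forms on $B$ depending on $t$. It is closed if and only if
\begin{equation}\label{closed}
\begin{gathered}
da_1=-F_2-\omega_1',\qquad da_2=F_1-\omega_2',\\
d\beta=-\sum F_i\W\omega_i,\qquad db=\beta'-\sum F_i\W a_i.
\end{gathered}
\end{equation}
The first two equations show that a model or a collar at an end of the subinterval has the same Euler classes as our bundle. We glue it in by a bundle isomorphism, and it gives a solution of \eqref{closed} near that end. At a translation invariant end we take the trivial connection and $a_i=b=\beta=0$.

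By (A1), the first three equations are solvable on the whole subinterval. They contain no $t$-derivatives of the unknowns, so a partition of unity in $t$ gives solutions which agree with the given ones near the ends. These equations imply that $\beta'-\sum F_i\W a_i$ is closed. On a K3 surface it is exact, and we find $b$ in the same way. On $\T^4$ we treat the subintervals in order, starting from the collar. We first subtract from $\beta$ the $t$-integral of the harmonic part of $\beta'-\sum F_i\W a_i$. Near the far end, this changes $\beta$ by a translation invariant form independent of $t$. We make the same change in the next model, if there is one, as Step 1 allows. Then we solve for $b$.

We obtain a closed invariant form $\f_0$ on a compact manifold $M$. It is a $\G_2$-form near the $Z_j$ and on the collars. Let $\f=\f_0+K(t)\,dt\W\sigma$, where $K\geq0$ vanishes near the ends with collars and is a large constant outside the collars. The added term is closed and vanishes on the $Z_j$. By Lemma \ref{LemLin}, $\f$ is a $\G_2$-form wherever $\f_0$ is, and also on the remaining compact set.
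\end{proof}

\section{Examples}\label{SecEx}
The examples in this section prove Theorem \ref{SharpThm}. To see that a structure is not parallel, it suffices to exhibit a Killing field of non-constant length, for instance a non-trivial one with a zero. We begin with the cases which do not need Section \ref{SecCon}.

\begin{example}[$k\geq4$]
Closed non-parallel $\G_2$-structures on $\T^7$ with $k=5$ and $k=6$ are given in \cite[Ex.~2.4]{PoRa}. The next structures are well known \cite{CoFe,Fer}. Let $M$ be a principal $\T^4$-bundle over $\T^3$ whose Euler classes have rank two or three. Choose a connection with constant curvature $d\theta=Y_1\alpha_{23}+Y_2\alpha_{31}+Y_3\alpha_{12}$. Let $I_1,I_2,I_3$ be the standard complex structures on $\R^4$, with K\"ahler forms $\eta_i$, and fix $v\neq0$. After real linear changes of $\alpha$ and $\theta$, we have $Y_i=\lambda_iI_iv$ with $\lambda=(1,-1,0)$ or $(1,1,-2)$. Since $\sum\lambda_i=0$, the $\T^4$-invariant $\G_2$-form $\alpha_{123}-\sum\alpha_i\W\eta_i$ is closed. It is not parallel, as a Ricci-flat nilmanifold is a torus. So every bundle in Theorem \ref{MainThm} occurs. For rank three we get $k=4$ and $(b_1,b_2)=(4,11)$.
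\end{example}

\begin{example}[$k=3$, and $k=1$ with $b_2=1$]
Let $\zeta=e^{2\pi i/3}$. Let $\Z_3$ act on $B=\C^2/\Z[\zeta]^2$ by $\mathrm{diag}(\zeta,\bar\zeta)$ and on $\T^3$ by a translation of order three. Take $\omega_2+i\omega_3=dz_1\W dz_2$ and an invariant K\"ahler form $\omega_1$ with $\omega_1^2/\omega_2^2$ non-constant. Then $dx^{123}-\sum dx^i\W\omega_i$ is a closed $\G_2$-structure on $(\T^3\times B)/\Z_3$ for which $|\partial_{x^1}|$ is not constant. Here $(b_1,b_2)=(3,7)$, so $k=3$, and the action is not free.

Similarly, let $\Omega$ be a holomorphic volume form on a smooth quintic threefold $Y$, and let $\omega$ be a K\"ahler form with $\omega^3/(\Omega\W\bar\Omega)$ non-constant. Then $ds\W\omega+\Re\Omega$ is a closed non-parallel $\G_2$-structure on $\Sp^1\times Y$, with $k=b_2=1$.
\end{example}

\begin{example}[$k=1$, simply connected, with fixed points]\label{ExSC}
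Let $B$ be the Fermat quartic surface. Blow up $\mathbb{CP}^3$ along the base curve of a generic pencil of quartics containing $B$, and let $Y$ be the complement of the proper transform of $B$. It is simply connected, because an exceptional line meets $B$ transversally in one point. By \cite[Thm.~D]{HHN}, $Y$ has an asymptotically cylindrical Calabi--Yau structure $(\omega,\Omega)$. The first step of the twisted connected sum construction (\cite{Kov}, \cite[\S3]{CHNP}) cuts off $\theta_1\W\omega+\Re\Omega$ to an $\Sp^1$-invariant closed $\G_2$-structure on $\Sp^1\times Y$ which equals
\[
\theta_1\W(dr\W d\vartheta+\omega^I)+d\vartheta\W\omega^J+dr\W\omega^K
\]
for large $r$. Here $\theta_1$ is the angular form of $\Sp^1$, and $(\omega^I,\omega^J,\omega^K)$ is a hyperk\"ahler triple on $B$ with $\omega^J+i\omega^K$ holomorphic. We rescale so that $\vartheta$ has period one. We may multiply $\Omega$ by any non-zero complex number, and we may put $(t,\theta_2)=\pm(-r,d\vartheta)$. Thus the collar
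\begin{equation}\label{cyl}
dt\W\theta_1\W\theta_2+\theta_1\W\omega^I+\theta_2\W h_2+dt\W h_3
\end{equation}
can be capped off by $\Sp^1\times Y$ on either side, whenever $h_2-ih_3$ is a non-zero constant multiple of $\omega^J+i\omega^K$.

As $B$ has Picard number $20$, the plane $\Pi=\langle\omega^J,\omega^K\rangle$ is rational in cohomology. Take $0\neq\gamma\in\Pi$ with integral class. It is a K\"ahler form for a complex structure $I_\gamma$ of the hyperk\"ahler family. Replacing $\gamma$ by a multiple, we may assume that $[\gamma]$ is the class of a smooth $I_\gamma$-complex curve $C$, by the theorems of Kodaira and Bertini. Let $0\neq u\in\Pi$ be orthogonal to $\gamma$. On $[-2,2]$ put
\[
h_1=\omega^I,\qquad h_2=u+a(t)\gamma,\qquad a(t)=\begin{cases}1,&t\leq-1,\\-t,&|t|\leq1,\\-1,&t\geq1.\end{cases}
\]
The forms $h_3\in\Pi$ which complete this pair to a positive triple fill an open half-plane bounded by $\R h_2$. So we can choose a smooth such $h_3(t)$ which is a multiple of $u$ at $t=\pm1$, and is as in \eqref{cyl} near $t=\pm2$. This path is admissible. Indeed, both sides of the equation in (A1) vanish. Condition (A2) holds at $t=-1$ for $I_\gamma$ and $C$, and at $t=1$ for $-I_\gamma$ and $C$ with the opposite orientation.

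Apply Proposition \ref{PropCon} with the collars \eqref{cyl}, and attach the two caps. We get a closed $\G_2$-structure on a compact manifold $M$ without boundary. It is invariant under the circle generated by $X_1$, which has fixed points. In the middle piece, the complement of the codimension four submanifolds $Z_j$ is a $\T^2$-bundle over a simply connected base. So the fundamental group of this piece is generated by the orbits of $X_1$ and $X_2$, while that of each cap is generated by the orbit of $X_1$. The orbit of $X_1$ contracts to a fixed point, and the orbit of $X_2$ contracts in $Y$. By van Kampen's theorem $M$ is simply connected, and $k=1$ by Theorem \ref{MainThm}.
\end{example}

\begin{example}[$k=2$ with $b_1=1$ and $b_2=2$]\label{ExTwo}
Let $B$ be a K3 surface. A {\em root} is a class of square $-2$ in $\Lambda$. Call a triple in $\Lambda\otimes\R$ {\em regular} if it spans a positive definite 3-space which is orthogonal to no root. We use the following form of the Torelli theorem, the surjectivity of the period map and Yau's theorem (see \cite[Ch.~12.K]{Bes}, \cite[Ch.~7]{Huy}). Every regular triple is represented by a positive triple of parallel self-dual forms on a marked hyperk\"ahler K3 surface. This representative is unique up to diffeomorphisms compatible with the markings, and smooth paths of regular triples lift to smooth paths of forms.

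\smallskip\noindent{\em The monodromy.}
Write a sum of three hyperbolic planes in $\Lambda$ as the lattice of vectors $(a;b)\in\Z^3\times\Z^3$ with $a\equiv b \bmod 2$, the square of $(a;b)$ being $\frac12(|a|^2-|b|^2)$. Put
\begin{gather*}
e_1=(12,2,-3;4,-4,-11),\qquad e_2=(6,1,-4;2,-3,-6),\\
u_1=(2,0,0;0,0,0),\qquad u_2=(0,0,0;0,0,2),\qquad n=(0,2,0;0,0,0).
\end{gather*}
The Gram matrix of $e_1,e_2,u_1,u_2,n$ is
\[
\begin{pmatrix}2&0&12&11&2\\0&2&6&6&1\\12&6&2&0&0\\11&6&0&-2&0\\2&1&0&0&2\end{pmatrix}.
\]
Let $E=\langle e_1,e_2\rangle$ and $U=\langle u_1,u_2\rangle$, and denote the orthogonal projections by $v_E$ and $v_U$. The involutions $R_0v=v-2v_E$ and $R_1v=2v_U-v$ preserve $\Lambda$. Their $(-1)$-eigenspaces have positive index two, so $f=R_1R_0$ preserves the orientation of positive 3-spaces. If $fv=v$, then $v=v_E+v_U$, so $v_U\perp E$ and $v_E\perp U$. The pairing between $E$ and $U$ is non-degenerate, so $v=0$. Thus $f-1$ is invertible over $\R$.

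\smallskip\noindent{\em The path of classes.}
For $t\in[0,1]$ put
\[
x(t)=\tfrac16u_1+(t-1)n,\qquad y(t)=y_0+tH,
\]
where $y_1$ ranges over $\mathcal Y=\langle u_1,u_2,n+n_E\rangle^\perp$, $y_0=(y_1)_E$ and $H=y_1-y_0$. Also put $D=H-H_U$. We have $x(0)\perp E$, and hence $x(0)\cdot H=-n\cdot y_1=n\cdot y_0$. So $x\cdot y'=x'\cdot y$. We claim that $y_1$ can be chosen such that
\begin{enumerate}[(i)]
\item $x(t),y(t)$ span a positive definite plane for all $t\in[0,1]$;
\item $H^2>0$ and $D^2>0$;
\item no root is orthogonal to $x(t)$ and $y(t)$ for all $t\in[0,1]$;
\item $H\in3\Lambda$.
\end{enumerate}
Start with $y_1=(0,-1,-2;0,-1,0)\in\mathcal Y$. Then $y_0=e_2$, $D=(0,-2,2;-2,2,0)$ and $H^2=D^2=0$. Moreover,
\[
x^2=\tfrac1{18}+2(1-t)^2,\qquad y^2=2,\qquad x\cdot y=2t(1-t),
\]
so (i) holds. The vector $v=(0,0,4;7,10,0)$ is orthogonal to $E$, $U$ and $n$, and $v\cdot H=v\cdot D=1$. Adding a small positive multiple of $v$ to $y_1$ gives (ii). Conditions (i) and (ii) are open.

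A root $\delta$ violating (iii) is orthogonal to $\langle u_1,n,y_1\rangle$. This 3-space is positive definite at the initial $y_1$, so only finitely many roots can occur for $y_1$ nearby. Each of them excludes a linear subspace of $\mathcal Y$. If this subspace were all of $\mathcal Y$, then $\delta$ would be a combination of $n+n_E$, $u_1$, $u_2$ orthogonal to $n$, $u_1$, $e_2$. Pairing with these three vectors in turn gives $\delta=0$. So we can choose a rational $y_1$ satisfying (i)--(iii), and a positive multiple of it satisfies (iv).

Extend $x$ and $y$ continuously to $\R$ by the rules
\[
x(2j-t)=R_jx(t),\qquad y(2j-t)=-R_jy(t),\qquad j=0,1.
\]
Then $x(t+2)=fx(t)$ and $y(t+2)=fy(t)$, and $(w_1,w_2)=(y,x)$ satisfies (A1). At $t=0$ the slope of $y$ is continuous, and $c_0\coloneqq x'(0^-)-x'(0^+)=2(n_E-n)$ satisfies
\[
c_0^2=-2,\qquad c_0\cdot y(0)=0,\qquad c_0\cdot x(0)=4.
\]
At $t=1$ the slope of $x$ is continuous, and $c_1\coloneqq y'(1^-)-y'(1^+)=2D\in3\Lambda$ satisfies
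\[
c_1^2>0,\qquad c_1\cdot x(1)=0,\qquad c_1\cdot y(1)=2H^2>0.
\]

\smallskip\noindent{\em The path of forms.}
The classes $z$ for which $x(t),y(t),z$ span a positive 3-space form two open convex sets. Each is invariant under adding multiples of $x(t)$ and $y(t)$, so at $t=j\in\{0,1\}$ it meets $c_j^\perp$. As $f$ preserves the orientation of positive 3-spaces, there is a continuous path $z(t)$ of such classes, smooth between integers, with $z(t+2)=fz(t)$ and with $z(j)$ generic in $c_j^\perp$. Then $\Lambda\cap z(j)^\perp=\Lambda\cap\R c_j$, and the triple $(y,x,z)$ is regular at the integers. By (iii), a given root is orthogonal to both $x(t)$ and $y(t)$ for at most one $t$ between two consecutive integers. So we can make the triple regular everywhere by adding to $z$, on $[0,1]$ and on $[1,2]$, a small generic class times a function which vanishes exactly at the endpoints.

Lift $(y,x,z)$ to a path $(h_1,h_2,h_3)$ of forms. By uniqueness, we may take $h_i(t+2)=\Phi^*h_i(t)$ for a diffeomorphism $\Phi$ inducing $f$. We check (A2), using the pair $(-h_2,h_1)$ at $t=1$. At $t=j$, the first and the third form determine a complex structure of the hyperk\"ahler family tamed by the second. Its Picard group is $\Lambda\cap\R c_j$, and $c_j$ is positive on the K\"ahler class. By Riemann--Roch, $c_0$ is effective. It generates the Picard group, so it is the class of an irreducible curve $C_0$, which is smooth and rational. The class $c_1$ is three times an ample class, hence very ample \cite[Ch.~2]{Huy}. So it is the class of a smooth connected curve $C_1$.

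Proposition \ref{PropCon}, applied on a small interval around $1/2$, gives a collar at $1/2$, and $\Phi$ transports it to $5/2$. Apply the proposition on $[1/2,5/2]$ with these collars, and glue the two ends. We get a $\T^2$-invariant closed $\G_2$-structure on a compact manifold $M$. It is not parallel, as $X_1$ has zeros.

\smallskip\noindent{\em The Betti numbers.}
Since $f-1$ is invertible, the mapping torus $Q$ of $\Phi$ has $b_1=1$ and $b_2=b_3=0$. The complement $Q^\circ$ of the two curves, which have codimension three, thus has $b_1=1$ and $b_2=2$. Removing the submanifolds $Z_j$ from $M$ does not change $H^1$ or $H^2$, and leaves a principal $\T^2$-bundle over $Q^\circ$. Its Euler classes take the values $(\pm1,0)$ and $(0,\pm1)$ on the spheres linking the two curves. So the differential $H^1(\T^2)\to H^2(Q^\circ)$ in the Leray spectral sequence is an isomorphism, and the differential on $H^2(\T^2)$ is injective. It follows that $b_1(M)=1$ and $b_2(M)\leq\dim\big(H^1(Q^\circ)\otimes H^1(\T^2)\big)=2$. As $2\leq k\leq b_2(M)$, we have $k=b_2(M)=2$.
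\end{example}

\begin{example}[$k=2$ with a fixed point]
We use Mumford's degeneration of abelian surfaces \cite{Mum}. Triangulate $\R^2$ by the lines on which one of $a$, $b$, $a+b$ is an integer. The cones over this triangulation define a smooth toric threefold with open orbit $\{(z_1,z_2,\zeta)\}$. It is covered by charts $\C^3$ in which $\zeta$ is the product of the coordinates, and $d\zeta\W\frac{dz_1}{z_1}\W\frac{dz_2}{z_2}$ extends to a holomorphic volume form. Over $|\zeta|<1$ the lattice $m\Z^2$ acts freely by $z_j\mapsto\zeta^{n_j}z_j$, and the quotient $Y_m$ is proper and projective over the disc. The torus $\T^2$ rotating $z_1,z_2$ acts on $Y_m$ and fixes the origins of the charts.

Put $\zeta=e^{-2\pi}(e^{2\pi\xi}-1)$, where $\xi=t+i\tau$, $\tau\in\R/\Z$ and $|t|$ is small, and restrict $Y_m$ to this annulus. Take a $\T^2$-invariant K\"ahler form with rational class on the restriction of $Y_1$, and let $\omega$ be its pull-back under the covering $Y_m\to Y_1$. Writing $z_j=e^{2\pi(u_j+i\vartheta_j)}$, we get an invariant closed $\G_2$-structure on the product with a circle $\R/\Z\ni s$:
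\[
\f=ds\W\omega+\Re\big(d\xi\W(d\vartheta_1-i\,du_1)\W(d\vartheta_2-i\,du_2)\big).
\]
The constant $\omega(X_1,X_2)$ vanishes at the fixed points, so $\alpha=dt$. Put $\ell=-\frac m{2\pi}\log|\zeta|$ and $v_j=u_j/\ell$. For $t\neq0$ the reduced space is $\T^4$, with coordinates $(s,\tau,v_1,v_2)$, and
\[
\omega_1=ds\W\gamma_1-\ell\,d\tau\W dv_2,\qquad \omega_2=ds\W\gamma_2+\ell\,d\tau\W dv_1.
\]
Here $\gamma_i=-\iota_{X_i}\omega=\sum_jA_{ij}dv_j+c_i\,d\tau$ is closed, and $A$ is symmetric and positive definite because $\omega$ is K\"ahler. We have $\omega_i\W\omega_j=2\ell A_{ij}\,ds\W d\tau\W dv_1\W dv_2$. So for large $R$ and a suitable sign, $\pm(dv_1\W dv_2+R\,ds\W d\tau)$ completes the pair to a positive triple. This remains true if we interpolate linearly between $(A,c,\ell)$ and its mean $(\bar A,\bar c,\bar\ell)$ over $\T^4$, which does not change the classes $w_i$. On each side of $t=0$ we thus get an admissible path which starts from a collar given by $\f$ and becomes translation invariant. The numbers $\bar A_{ij},\bar c_i$ are rational and constant on each side. By Jensen's formula, $\bar\ell=m(1-\max\{t,0\})$. For $t<0$ the slopes therefore vanish.

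We continue the path on the side $t>0$ by translation invariant forms until its slopes vanish too. Here (A2) holds as soon as the jump $C$ lies in $3\Lambda$ and satisfies
\[
C^2>0,\qquad C\cdot w_1=0,\qquad C\cdot w_2>0.
\]
Indeed, we can arrange $C\cdot[h_3]=0$ by adding a multiple of $h_2$ to $h_3$. Then $C/3$ is ample on the resulting complex torus, and $C$ is very ample by Lefschetz's theorem.

Write $\bar A_{12}/\bar A_{11}=p/q$ in lowest terms. This ratio does not depend on $m$, and we take $m=3q^2$. Put $x=w_1$ and $y=w_2-\frac pqw_1$. Their slopes lie in $3q\Lambda$. From $w_i\cdot w_j=2\bar\ell\bar A_{ij}$, $w_i\cdot w_j'=-m\bar A_{ij}$ and $w_i'\cdot w_j'=0$, we see that $\langle x,x'\rangle$ and $\langle y,y'\rangle$ are orthogonal planes of signature $(1,1)$. As $\Lambda$ has signature $(3,3)$, there is $e\in3q\Lambda$ orthogonal to both with $e^2>0$.

At a rational time, choose $\lambda>0$ with $\lambda y\in3q\Lambda$. Introduce a break in $y$ with jump $C=\lambda y+Ne$, where $N$ is a large integer, leaving $x$ unchanged. Then $C^2>0$ and $C\cdot y>0$. The new slope $n=y'-C$ has $n^2=N^2e^2+O(1)$, while $n\cdot y$ does not depend on $N$. After a rational time of order $N^{-2}$ we therefore have $n\cdot y>0$, and $y$ has only moved by $O(N^{-1})$. A second break, with jump $n$, makes $y$ constant. All classes involved are orthogonal to $x$ and $x'$, so the path is admissible.

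Now $\langle x,x',y\rangle$ has signature $(2,1)$, and we repeat the procedure with $x$ and $y$ exchanged. For (A2) we use an element of $\SL(2,\Z)$ taking $(w_1,w_2)$ to a pair $(qy,\,by-x/q)$, with $b\in\Z$. A jump $C\in3q\Lambda$ of $x'$ becomes the jump $-C/q\in3\Lambda$, which has the required properties. After these two further breaks, both slopes vanish.

Apply Proposition \ref{PropCon} on both sides. We get a compact $\T^2$-manifold $M_0$ with fixed points and with an invariant closed $\G_2$-structure $\f$, which is translation invariant near each of the two boundary tori $\T^6$. The map $-1$ of $\R\times\T^6$ changes the sign of translation invariant 3-forms. We use it to glue $(M_0,\f)$ along both ends to $(M_0,-\f)$, on which $\T^2$ acts through inversion. The result is a compact manifold without boundary carrying a closed non-parallel $\G_2$-structure, preserved by an effective $\T^2$-action with a fixed point. By Theorem \ref{MainThm}, $k=2$.
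\end{example}

\begin{remark}
For every $k\geq2$, a single example attains both entries of Table \ref{tab}. For $k=1$ we used two different manifolds, and we do not know whether $(b_1,b_2)=(0,1)$ can occur.
\end{remark}

\end{document}
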